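\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\PMCG}{PMCG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Centr}{Z}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\ad}{ad}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\VS}{\textup{(VS)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title[Virtual splitting for hyperbolic groups]{The hyperbolic groups for which $\Aut(G)\to\Out(G)$ splits virtually}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

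\begin{abstract}
We give a necessary and sufficient condition for the map $\Aut(G)\to\Out(G)$ to split virtually, for every hyperbolic group $G$ that is one-ended, torsion-free or residually finite. The condition is read from the Stallings and JSJ decompositions of $G$. We also extend Carette's criterion for residually finite groups to finite subgroups with infinite centralizer, and show that the extension is optimal when the normalizer is hyperbolic.
\end{abstract}
\maketitle

Say that a group $G$ has \textbf{property \VS} if the map $\Aut(G)\to\Out(G)$ has a homomorphic section over some finite index subgroup of $\Out(G)$. Carette \cite[Theorem A]{Car} proved \VS{} for a finitely generated residually finite group with finitely many conjugacy classes of finite subgroups, provided that one of these subgroups has finite centralizer. He also treated one-ended hyperbolic groups with a rigid JSJ vertex, if they are residually finite or torsion-free. On the other hand, closed orientable surface groups of genus at least $4$ do not have \VS{} \cite{CS}. We determine where the dividing line lies among hyperbolic groups.

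Consider a compact connected surface of genus $g$ with $n$ boundary components, where the genus of a non-orientable surface is its number of crosscaps. We call the surface \textbf{small} if
\begin{itemize}
\item it is orientable, and $g\le 1$ or $(g,n)=(2,0)$; or
\item it is non-orientable, and $g\le 2$ or $g+n\le 4$.
\end{itemize}

\begin{alphtheorem}\label{thm:one}
A one-ended hyperbolic group has \VS{} if and only if its JSJ decomposition has a vertex of one of the following kinds:
\begin{enumerate}
\item a non-elementary rigid vertex;
\item a two-ended vertex with finite center;
\item a Fuchsian vertex whose orbifold has a cone point or a reflector corner;
\item a Fuchsian vertex whose orbifold has a small underlying surface.
\end{enumerate}
\end{alphtheorem}

Mirrors count as boundary of the underlying surface. No assumption is made on torsion or residual finiteness.

Now let $G$ be hyperbolic with infinitely many ends, and let $C$ be an edge group of least order in a Stallings decomposition. The splittings of $G$ over conjugates of $C$ determine a family of \emph{factors} and a \emph{type} $(p,k)$, defined in Section~\ref{sec:star}. If $C$ is trivial, these are the data of the Grushko decomposition $G=A_1*\dots*A_p*F_k$.

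\begin{alphtheorem}\label{thm:many}
Let $G$ be a hyperbolic group with infinitely many ends which is residually finite or torsion-free, and let $(p,k)$ be its type. Then $G$ has \VS{} if and only if $k\le1$, or $p+k\le 3$, or some factor has finite center and property \VS.
\end{alphtheorem}

The factors are hyperbolic groups with shorter Stallings decompositions, and virtually cyclic groups have finite outer automorphism groups. So the two theorems settle the question for all residually finite and all torsion-free hyperbolic groups. The only case they leave out is that of groups with infinitely many ends which have torsion and are not residually finite.

For example, glue three orientable surfaces of positive genus, each with one boundary component, along their boundaries. The fundamental group has \VS{} exactly when one of the genera is $1$. If $S_g$ is closed and orientable of genus $g\ge2$, and $k\geq 1$, then $\pi_1(S_g)*F_k$ has \VS{} exactly when $k\le2$ or $g=2$.

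Our sufficient conditions are not confined to hyperbolic groups. Carette's theorem is the case of a finite group $W$ in the following statement.

\begin{alphtheorem}\label{thm:weyl}
Let $G$ be a finitely generated residually finite group with finitely many conjugacy classes of finite subgroups. Let $H<G$ be finite and put $W=\Norm_G(H)/H$.
\begin{enumerate}
\item If $W$ has finite center and property \VS, then $G$ has \VS, and hence $\Out(G)$ is residually finite.
\item The hypothesis of \textup{(1)} holds for every finitely generated group $W$ whose Grushko decomposition $W_1*\dots*W_p*F_k$ satisfies $p+k\ge2$ and either $k\le1$ or $p+k\le3$.
\item If a residually finite hyperbolic group $W$ fails the hypothesis of \textup{(1)}, then $W\cong\Norm_G(H)/H$ for some pair $(G,H)$ as above in which $G$ is hyperbolic and does not have \VS.
\end{enumerate}
\end{alphtheorem}

Section~\ref{sec:background} discusses earlier work and the two decompositions. Section~\ref{sec:criteria} constructs virtual sections. Section~\ref{sec:obstructions} gives obstructions for free groups and for complexes of surfaces. The three theorems are deduced in Section~\ref{sec:applications}.

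\section{Automorphisms and splittings of hyperbolic groups}\label{sec:background}

Apart from \cite{Car}, the closest earlier work concerns surfaces. Chen and Salter \cite{CS}, repairing an argument of Mess, proved the result on surface groups quoted above. We borrow their idea of locating the lift of a Dehn twist by means of its centralizer. The cohomological obstruction in Section~\ref{sec:surfaces} is of the kind used by Hain \cite{Hain} and Chen \cite{Chen}; see \cite{GG} for braid groups of non-orientable surfaces. Free groups and surfaces serve here as base cases. We need them with roots adjoined, so we prove what we use. For the structure of $\Out(G)$ when $G$ is one-ended, see Levitt \cite{Lev} and the recent paper \cite{HM}.

We write $\ad_g$ for conjugation by $g$. The \textbf{path groupoid} of a graph of groups has the vertices as objects and is generated by the vertex groups and the edges. An automorphism of this groupoid fixing the objects induces an automorphism of the fundamental group at each base vertex. These automorphisms all define the same outer class.

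We write $G^\flat$ for the quotient of $G$ by the subgroup generated by its torsion elements. Suppose $G$ is the fundamental group of a graph of groups, and the torsion elements of each vertex group form a finite subgroup. Then $G^\flat$ is obtained by applying $\flat$ to every vertex and edge group.

\subsection{One end}
We use Bowditch's JSJ decomposition \cite{Bow}, subdivided so as to be bipartite; see also \cite[Section 5]{Lev}. Its tree is $\Aut(G)$-invariant and its vertex groups are self-normalizing. Each edge joins a maximal two-ended subgroup to a non-elementary vertex group $G_v$. The edge stabilizers at $v$ are maximal two-ended subgroups of $G_v$, and those of distinct edges have finite intersection. The vertex $v$ is of one of two kinds.
\begin{itemize}
\item \textbf{Rigid}: the automorphisms of $G$ preserving $G_v$ have finite image in $\Out(G_v)$.
\item \textbf{Fuchsian}: $G_v$ maps with finite kernel onto the fundamental group of a compact hyperbolic $2$-orbifold, and the incident edge groups are the preimages of the boundary subgroups.
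\end{itemize}
If $G$ is virtually a closed surface group, the decomposition is a single Fuchsian vertex.

\subsection{Infinitely many ends}\label{sec:star}
Take a minimal splitting of $G$ over finite groups with finite or one-ended vertex groups \cite{Dun}. Let $C$ be an edge group of least order, and collapse the edges whose groups are not conjugate to $C$. The \textbf{factors} are the resulting vertex stabilizers, other than the conjugates of $C$. They are hyperbolic and self-normalizing.

Consider any $G$-tree whose edge stabilizers are conjugates of $C$. The original vertex groups are elliptic in it, and each collapsed edge group fixes a unique vertex. Hence the factors are elliptic. The factors are therefore the maximal subgroups elliptic in all such trees, other than conjugates of $C$. In particular they are permuted by the automorphisms preserving the conjugacy class of $C$.

At each factor, gather the half-edges whose groups are conjugate in that factor, and pull them off along one new edge. The old edges now form a connected subgraph, which we collapse. The result is the \textbf{star decomposition}. It has a central vertex group $V=C\rtimes F_k$, joined to factors $A_1,\dots,A_p$ by edges $e_1,\dots,e_p$ with group $C$. Several edges may end at the same factor, in which case the corresponding images $C_i$ of $C$ are not conjugate in it. The \textbf{type} is $(p,k)$. The action of $\Norm_G(C)$ on the fixed subtree of $C$ gives
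\begin{equation}\label{eq:weyl}
\Norm_G(C)/C=W_1*\dots*W_p*F_k,\qquad W_i=\Norm_{A_i}(C_i)/C_i .
\end{equation}

\section{Algebraic and geometric criteria}\label{sec:criteria}

A homomorphism $M\to\Out(G)$ \textbf{lifts virtually} if its restriction to some finite index subgroup lifts to $\Aut(G)$. A subgroup $\Lambda<\Out(G)$ \textbf{almost lifts} if there is a subgroup $L<\Aut(G)$, with $L\cap\Inn(G)$ finite, whose image contains a finite index subgroup of $\Lambda$.

If $L$ is residually finite, or if $\Inn(G)$ is torsion-free, then $\Lambda$ lifts virtually; this is the observation behind \cite[Proposition 2.1]{Car}. By Baumslag's theorem \cite{Bau}, $\Aut(G)$ is residually finite whenever $G$ is finitely generated and residually finite.

\subsection{Passing to a normalizer}
Let $\Aut_H(G)$ denote the setwise stabilizer of a subgroup $H$.

\begin{lemma}\label{lem:pull}
Let $H<G$ be a subgroup whose conjugacy class has finite $\Aut(G)$-orbit. Let $K<\Norm_G(H)$ be a finite $\Aut_H(G)$-invariant subgroup such that $Q=\Norm_G(H)/K$ has finite center. If the image of $\Aut_H(G)$ in $\Out(Q)$ almost lifts, then $\Out(G)$ almost lifts, to a subgroup of $\Aut_H(G)$.
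\end{lemma}

\begin{proof}
Let $L_Q<\Aut(Q)$ be given by the hypothesis, and let $L$ be its preimage in $\Aut_H(G)$. The group $I=\Aut_H(G)\cap\Inn(G)$ maps onto $\Inn(Q)$ with finite kernel. So $L\cap I$ is finite and $LI$ has finite index in $\Aut_H(G)$. Finally, the image of $\Aut_H(G)$ has finite index in $\Out(G)$.
\end{proof}

\subsection{Free products}
We shall use the following \emph{covering principle}. Let $W$ be a centerless group and let $W=\Inn(W)<\Lambda<\Aut(W)$. Suppose that $\Lambda$ acts on a nonempty covering space of a simply connected complex. Suppose also that $W$ acts by deck transformations, freely and with finitely many orbits on each fiber. The covering is trivial, so the stabilizer of a component meets $W$ trivially and has finite index image in $\Lambda/W$.

\begin{prop}\label{prop:free}
Let $W=W_1*\dots*W_p*F_k$ be finitely generated, with all $W_i$ nontrivial and $p+k\ge2$. If $k\le1$ or $p+k\le3$, then the group of outer automorphisms preserving the conjugacy class of each $W_i$ lifts virtually.
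\end{prop}

\begin{proof}
\emph{The case $k\le1$.} Kill all but two of the free factors, so as to obtain $W_1*W_2$ if $k=0$ and $W_1*\ZZ$ if $k=1$. The Bass--Serre tree of the corresponding one-edge splitting is invariant under the automorphisms in question. The group $W_1$ acts freely, with at most two orbits, on the edges at its fixed vertex. So the automorphisms preserving $W_1$ and one such edge give a section over a subgroup of index at most $2$.

\emph{The case $(p,k)=(0,2)$.} The group $\Out(F_2)$ is virtually free.

\emph{The case $(p,k)=(0,3)$.} Call an orientation of a finite connected graph of rank $3$ \emph{odd} if all in-degrees are odd. The numbers $\operatorname{indeg}(v)-1$ are then even, nonnegative, and have sum $2$. So exactly one vertex has in-degree $3$.

Collapsing a non-loop edge induces a bijection on odd orientations, since parity determines the direction of the collapsed edge. It also respects the distinguished vertex. A rose has $8$ odd orientations, hence so does every graph. Consider the triples consisting of a marked graph, an odd orientation, and a lift of the distinguished vertex to the universal cover. They form a covering of the spine of Outer space, which is contractible \cite{CV}. The covering principle applies.

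\emph{The case $(p,k)=(1,2)$.} The outer space of $W$ relative to $W_1$ is contractible \cite{GL}. Shrinking separating edges retracts it onto a subspace $Y$. A point of $Y$ has an underlying metric graph $X$, which is a theta graph or a rose, with a point $o$ carrying the group $W_1$. The marking identifies $H_1(X;\ZZ)$ with $\ZZ^2$. We shall choose a point of $X\setminus\{o\}$ continuously and naturally, given a finite amount of extra data.

Orient the edges $\epsilon_1,\epsilon_2,\epsilon_3$ of $X$ from one trivalent vertex to the other, and let $\ell_i$ be their lengths; for a rose, $\ell_3=0$. Define $v_i\in\RR^2$ by
\[v_i-v_j=[\epsilon_i-\epsilon_j],\qquad \ell_2\ell_3v_1+\ell_1\ell_3v_2+\ell_1\ell_2v_3=0.\]
The polygon $D=\sum_i[-v_i/2,v_i/2]$ tiles the plane under $\ZZ^2$, and the image of $\partial D$ in $\RR^2/\ZZ^2$ is naturally identified with $X$. (This is the familiar picture of $X$ inside its tropical Jacobian \cite{MZ}.) Let $\|\cdot\|$ be the norm with unit ball $D$. Nonzero vectors of $\ZZ^2$ have norm at least $2$.

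Choose an orientation of $\RR^2$ and one of the four points $y\in\RR^2/\ZZ^2$ with $2y=o$. Represent $y$ in $D$, and note that $y\neq0$. Move $y/\|y\|$ along $\partial D$ in the positive direction through length $(1-\|y\|)/2$, and call the result $q$. If $y\in\partial D$ then $q=y$. So the image of $q$ in $X$ is well defined and varies continuously. Moreover
\[\|2y-q\|\le\bigl|2\|y\|-1\bigr|+(1-\|y\|)/2<2.\]
If $q=o$ in $X$, it follows that $q=2y$ in the plane. Then $\|y\|=1/2$ and $q=y/\|y\|$, although this point was moved through length $1/4$. Hence $q\ne o$.

Thus $W$ acts freely and transitively on the lifts of $q$ to the Bass--Serre tree. Taking these lifts for all eight choices gives a covering of $Y$, and the covering principle applies.
\end{proof}

\subsection{Small surfaces}

\begin{prop}\label{prop:small}
If $S$ is small and $\chi(S)<0$, then $\MCG(S)\to\Out(\pi_1S)$ lifts virtually.
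\end{prop}

\begin{proof}
Suppose first that $S$ is orientable of genus at most $1$, or non-orientable of genus at most $2$. Let $c$ generate a boundary subgroup. Let $\Lambda<\Aut(\pi_1S)$ consist of the automorphisms fixing $c$ and every oriented boundary conjugacy class. It is a central extension, by $\langle\ad_c\rangle$, of a finite index subgroup of $\MCG(S)$. It suffices to find a homomorphism to $\ZZ$, defined on a finite index subgroup of $\Lambda$ and nonzero on a power of $\ad_c$. Its kernel then gives the lift.

In the orientable case of genus $1$, kill the other boundary classes. This maps $\Lambda$ to the mapping class group of the one-holed torus, which is the braid group $B_3$, and $\ad_c$ has image $\pm12$ in $H_1(B_3)=\ZZ$. In genus $0$, kill all boundary classes except $c$ and two others. This maps $\Lambda$ onto $\langle\ad_c\rangle$. In the non-orientable case, restrict to the orientation cover, which has genus at most $1$.

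Four surfaces remain. The closed non-orientable surface of genus $3$ has virtually free mapping class group $\GL_2(\ZZ)$. With one boundary component it has fundamental group $F_3$, and Proposition~\ref{prop:free} applies. For the closed orientable surface of genus $2$, apply the covering principle over Teichm\"uller space to the lifts of the Weierstrass points.

Finally, a closed non-orientable hyperbolic surface of genus $4$ is the quotient of a Riemann surface of genus $3$ by a free antiholomorphic involution $\tau$. An odd theta characteristic in genus $3$ has a unique effective divisor, of degree $2$. If the characteristic is $\tau$-invariant, this divisor has the form $x+\tau x$ and defines a point of $S$. The invariant odd characteristics form a locally constant finite set over Teichm\"uller space. This set is nonempty: take $x$ to be a Weierstrass point of the real curve $Y^2=-(X^8+1)$. The covering principle applies again.
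\end{proof}

\section{Obstructions}\label{sec:obstructions}

The following standard fact is used in the same way as in \cite{Bri}.

\begin{lemma}\label{lem:transfer}
Let $t$ be central in $M$ and of finite order in $H_1(M;\ZZ)$. Let $h$ be a homomorphism from a finite index subgroup $M'<M$ to a virtually cyclic group. Then $h(\langle t\rangle\cap M')$ is finite.
\end{lemma}

\begin{proof}
Shrinking $M'$, we may assume that $h$ takes values in $\ZZ$. If $t^N\in M'$, the transfer of $h$ is a homomorphism $M\to\ZZ$ with value $[M:M']\,h(t^N)$ on $t^N$. This value must be zero.
\end{proof}

\subsection{Free groups with roots}

\begin{prop}\label{prop:roots}
Let $\bar F=F_k*\langle r_1\rangle*\dots*\langle r_p\rangle$ be free, with $k\ge2$ and $p+k\ge4$. Let $c_i$ be a nontrivial power of $r_i$, and put $F=\langle F_k,c_1,\dots,c_p\rangle$. Let $O$ be the group of automorphisms of $F$ preserving the conjugacy class of each $c_i$, extended to $\bar F$. Then the image of $O$ in $\Out(\bar F)$ does not lift virtually.
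\end{prop}

\begin{proof}
Regard $k-2$ basis elements of $F_k$ as further elements $c_i=r_i$. We may thus assume that $F_k=\langle x,y\rangle$ and $p\ge2$. Call $x,y,c_1,\dots,c_p$ the letters.

Suppose that $\sigma$ is a section over a normal subgroup of finite index $N$, with preimage $\Gamma<O$. For $\alpha\in\Gamma$ write $\alpha=\ad_{g}\sigma([\alpha])$, and let $d(\alpha)$ be the class of $g$ in $H_1(\bar F;\QQ)=H_1(F;\QQ)$. Then $d$ is a crossed homomorphism. On the subgroup $I<\Gamma$ acting trivially on homology, it is therefore a homomorphism satisfying
\[d(\gamma\alpha\gamma^{-1})=\gamma_*d(\alpha)\quad(\gamma\in\Gamma),\qquad d(\ad_g)=[g]\quad (g\in F).\]
For a letter $s$ and a word $w$ in the other letters, let $C_{s,w}$ conjugate $s$ by $w$ and fix the other letters. Put $J_i=\{C_{c_i,w}\mid w\in F_2\}$ and $J=J_1\times\dots\times J_p$. Average $d|_I$ over conjugation by the finite group $J/(J\cap\Gamma)$. The result $\bar d$ is $J$-invariant and has the same two properties.

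For distinct letters $s,t$, let $\lambda(s,t)$ be the coefficient of $[t]$ in $\bar d(C_{s,t}^N)/N$. Let $c$ be one of the $c_i$, and let $\tau\in\Gamma$ be the automorphism $y\mapsto yc^N$. For $s\ne y,c$ we have $\tau C_{s,y^N}\tau^{-1}=C_{s,(yc^N)^N}$, and
\[(yc^N)^N=(yc^Ny^{-1})(y^2c^Ny^{-2})\cdots(y^Nc^Ny^{-N})\,y^N .\]
Each $C_{s,y^jc^Ny^{-j}}$ is $J$-conjugate to $C_{s,c}^N$. Hence $(\tau_*-1)\bar d(C_{s,y}^N)=N\bar d(C_{s,c}^N)$, which gives $\lambda(s,y)=\lambda(s,c)$. The same holds with $x$ in place of $y$. As $p\ge2$, it follows that $\lambda(s,t)=\lambda_s$ is independent of $t$. The relation $\ad_{t^N}=\prod_{s\ne t}C_{s,t}^N$ gives $\sum_{s\ne t}\lambda_s=1$ for every $t$. So $\lambda_s=1/(p+1)$ for every $s$.

For $\alpha\in J\cap\Gamma$, the automorphism $\sigma([\alpha])$ induces an inner automorphism of the quotient $F_2$ of $\bar F$. This defines a homomorphism $f\colon J\cap\Gamma\to F_2$. Since $\lambda_{c_i}\ne0$, the image of $f(J_i\cap\Gamma)$ in $H_1(F_2;\QQ)$ is nonzero. Its span is invariant under a finite index subgroup of $\GL_2(\ZZ)$, so it is the whole space. Thus $f(J_1\cap\Gamma)$ and $f(J_2\cap\Gamma)$ are commuting non-cyclic subgroups of $F_2$, which is absurd.
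\end{proof}

\subsection{Surface complexes}
Let $S$ be a compact connected surface with $\chi(S)<0$ and boundary elements $c_1,\dots,c_n$, where $n\ge1$. We write $G_S$ for any group obtained from $\pi_1S$ by adjoining roots $r_i$, with $r_i^{m_i}=c_i$ and $m_i\ge1$. The conjugates of the $\langle r_i\rangle$ are the \textbf{peripheral} subgroups. The pure mapping class group $\PMCG(S)$, in which boundary components are treated as punctures, maps to $\Out(G_S)$.

\begin{lemma}\label{lem:pA}
The subgroups $\langle r_i\rangle$ form a malnormal family in $G_S$. If $\alpha\in\Aut(G_S)$ represents a pseudo-Anosov class, then its fixed subgroup lies in a peripheral subgroup.
\end{lemma}

\begin{proof}
Consider the tree of the amalgam defining $G_S$. Distinct edges at a surface vertex have trivially intersecting stabilizers, which gives malnormality. No representative of a pseudo-Anosov class fixes two such edges, as it would preserve the homotopy class of an essential arc.

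Let $g\ne1$ be fixed by $\alpha$. If $g$ were hyperbolic, some $\alpha^i\ad_g^j$ with $i\ne0$ would fix its axis pointwise. If $g$ were elliptic and not peripheral, the pseudo-Anosov would preserve a non-peripheral conjugacy class of $\pi_1S$. So $g$ fixes a unique root vertex, and $\alpha$ fixes it too. But $\alpha$ fixes at most one root vertex.
\end{proof}

A \textbf{surface complex} is a connected space $X$ built from finitely many such surfaces $S_v$ and circles $z$, by attaching each boundary component to a circle by a covering map. Then $\pi_1X$ splits as a bipartite graph of groups with vertex groups $G_{S_v}$ and $\langle r_z\rangle$. There is one edge for each boundary component, and its group is the adjacent $\langle r_z\rangle$. Let $T(X)$ be the Bass--Serre tree. Stabilizers of distinct circle vertices intersect trivially, and the edges at a circle vertex lie in distinct orbits.

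The group $M(X)=\prod_v\MCG(S_v,\partial S_v)$ acts on $X$ up to homotopy, fixing the circles pointwise, and its boundary twists are central. Automorphisms representing its elements act on $T(X)$. If such an automorphism fixes a circle vertex, it fixes all the neighbors of that vertex. A product of boundary twists is \textbf{generic} if, at each circle $z$, the adjacent boundary components are twisted by pairwise distinct powers of $r_z$.

\begin{lemma}\label{lem:bounded}
If $\alpha$ represents a generic product of boundary twists, then its fixed set in $T(X)$ is bounded or empty.
\end{lemma}

\begin{proof}
On the stabilizer of a fixed surface vertex, $\alpha$ is an inner automorphism. By malnormality, it is trivial if $\alpha$ fixes two edges at that vertex. On the stabilizers of two neighbors of a fixed circle vertex $z$, it is conjugation by distinct powers of $r_z$. So $\alpha$ fixes no segment of length $4$ centered at a circle vertex.
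\end{proof}

\subsection{A single surface}\label{sec:surfaces}
Call $S$ \textbf{basic} if it is orientable of genus $g\ge2$ with $n\ge1$, or non-orientable of genus $3$ with $n\ge2$.

\begin{prop}\label{prop:surface}
If $S$ is basic, then $\PMCG(S)\to\Out(G_S)$ does not lift virtually.
\end{prop}

\begin{proof}
Suppose that $\sigma$ is a lift on a finite index normal subgroup $\Gamma$. Let $\hat S$ be the capped surface, with marked points $p_1,\dots,p_n$, and put $\pi=\pi_1\hat S$. The pure braid group $P=\pi_1\Conf_n(\hat S)$ is the kernel of $\PMCG(S)\to\Out(\pi)$. Put $P'=P\cap\Gamma$. We also write $p_i\colon P\to\pi$ for the coordinate maps.

On the quotient $\pi$ of $G_S$, the group $\sigma(P')$ acts by inner automorphisms. This defines a homomorphism $f\colon P'\to\pi$. Its abelianization $u\colon P'\to H_1(\hat S;\QQ)$ satisfies
\begin{equation}\label{eq:equiv}
u(\gamma x\gamma^{-1})=\gamma_*u(x)\qquad(\gamma\in\Gamma).
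\end{equation}
If $S$ is orientable, put $\Sigma=\hat S$. Otherwise let $\Sigma\subset\hat S$ be a one-holed torus containing the marked points, whose complement is a M\"obius band. In both cases $H_1(\Sigma;\QQ)=H_1(\hat S;\QQ)$. Let $K_i\lhd P$ be the group pushing $p_i$, and let $K_i(\Sigma)$ be the subgroup pushing it within $\Sigma$. The groups $K_i$ generate $P$.

\smallskip
\emph{Step 1. For any homomorphism $u$ satisfying \eqref{eq:equiv}, there are $\lambda_i\in\QQ$ such that $u(x)=\lambda_i[x]$ for all $x\in K_i(\Sigma)\cap\Gamma$.}

Let $\Sigma^\circ$ be $\Sigma$ minus the points $p_j$ with $j\ne i$. Let $\tilde\Sigma$ be its finite regular cover with group $K_i(\Sigma)\cap\Gamma$, and regard $u$ as defined on $H_1(\tilde\Sigma)$. Let $a\subset\Sigma^\circ$ be a nonseparating simple curve, whose lifts $\tilde a$ have degree $d_a$. A power of the twist $T_a$ lies in $\Gamma$ and lifts to a multitwist. So \eqref{eq:equiv} gives
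\[\langle u(x),a\rangle\, a=\frac1{d_a}\sum_{\tilde a}\langle x,\tilde a\rangle\,u(\tilde a).\]
Apply this formula, with $x=\tilde a$, to the nonseparating curves disjoint from $a$. These span $a^\perp$, so $u(\tilde a)=d_a\mu(\tilde a)a$ for some $\mu(\tilde a)\in\QQ$. Therefore
\begin{equation}\label{eq:mu}
\langle u(x),a\rangle=\sum_{\tilde a}\mu(\tilde a)\langle x,\tilde a\rangle .
\end{equation}
Let $b$ cross $a$ exactly once, and take $x=\tilde b$. Then \eqref{eq:mu} says that $\mu(\tilde b)$ is the average of $\mu(\tilde a)$ over the $d_b$ crossings of $\tilde b$ with lifts of $a$. The symmetric statement also holds. By the maximum principle, $\mu$ is constant on each component of the preimage of $a\cup b$.

Choose a standard chain of curves giving a basis of $H_1(\Sigma)$, and add parallel copies of the first curve to separate the holes. The union carries $\pi_1\Sigma^\circ$, so its preimage is connected. Hence $\mu$ takes a single value $\lambda_i$ on all lifts of these curves, and \eqref{eq:mu} gives the claim.

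\smallskip
\emph{Step 2. The diagonal class.}

Let $\QQ^w$ be the orientation module of $\hat S$. Let $\omega\in H^2(\hat S;\QQ^w)$ be the orientation class, and put $\omega_i=p_i^*\omega$. For homomorphisms $x,y$ to $\pi$, let $\Delta(x,y)$ be the pullback of the class of the diagonal in $H^2(\hat S\times\hat S;\QQ\boxtimes\QQ^w)$. Clearly $\Delta(p_j,p_i)=0$ for $j\ne i$. We claim that
\begin{equation}\label{eq:diag}
\Delta(f,p_i)=0\quad\text{in }H^2(P';p_i^*\QQ^w).
\end{equation}
Let $E$ and $\hat E$ be the extensions of $P$ by $\pi_1S$ and by $G_S$ defined by the outer actions. Then $E=\pi_1\Conf_{n+1}(\hat S)$, and the last coordinate $q\colon E\to\pi$ extends to $\hat E$, with $f=q\sigma$. The class $\Delta(q,p_i)$ vanishes on $E$. By Mayer--Vietoris, $\pi_1S\to G_S$ is an isomorphism on rational cohomology. By the Hochschild--Serre spectral sequence, $E\to\hat E$ is an isomorphism on cohomology with coefficients in $p_i^*\QQ^w$. So the class vanishes on $\hat E$, and \eqref{eq:diag} follows.

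With these coefficients, the kernel of $H^2(\hat S^n)\to H^2(P)$ is spanned by classes of diagonals, whose components in $H^1\otimes H^1$ are linearly independent. Restriction to $P'$ is injective. So each $\omega_i$ is nonzero on $P'$, and in the orientable case the $\omega_i$ are linearly independent.

\smallskip
\emph{Step 3. The orientable case.}

We have $\Delta(x,y)=x^*\omega+y^*\omega-\theta(x,y)$, where $\theta$ is symmetric and bilinear in the maps induced on $H^1$, and $\theta(x,x)=2g\,x^*\omega$. Thus $\theta(p_i,p_j)=\omega_i+\omega_j$ for $i\ne j$. The groups $K_i\cap\Gamma$ generate a finite index subgroup of $P$, so Step 1 gives $f^*=\sum_j\lambda_jp_j^*$ on $H^1$. With $\ell=\sum_j\lambda_j$, we obtain
\[f^*\omega=\frac{\theta(f,f)}{2g}=\sum_j\epsilon_j\omega_j,\qquad \epsilon_j=\lambda_j^2+\frac{\lambda_j(\ell-\lambda_j)}g .\]
Comparing coefficients in \eqref{eq:diag} gives
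\[\epsilon_i+1=(2g-1)\lambda_i+\ell,\qquad \epsilon_j=\lambda_j\quad(j\ne i).\]
If $n=1$, then $\lambda_1^2-2g\lambda_1+1=0$, which has no rational solution for $g\ge2$. If $n\ge2$, then $\epsilon_j=\lambda_j$ for all $j$, whence $\lambda_j=1/(2g-2+n)$. Substituting gives $g+n-1=g(2g-2+n)$, which is false. From now on $S$ is non-orientable.

\smallskip
\emph{Step 4. We may assume that $\lambda_1\lambda_2\ne0$.}

For $h\in P$, the map $x\mapsto u(hxh^{-1})$ also satisfies \eqref{eq:equiv}. Let $\lambda_i(h)$ be its constants, and let $\bar\lambda_i$ be their averages over $P/P'$. The group $K_i$ is generated by $K_i(\Sigma)$ and a loop through the crosscap whose square lies in $K_i(\Sigma)$. The average of $u$ extends to $P$, and therefore equals $\sum_j\bar\lambda_jp_{j*}$.

Now $H^2(\hat S;\QQ)=0$, so $\Delta(x,y)=y^*\omega-\theta(x,y)$ with $\theta$ bilinear. As $\chi(\hat S)=-1$, we have $\theta(y,y)=2y^*\omega$. Also $\theta(p_j,p_i)=\omega_i$ for $j\ne i$. Averaging \eqref{eq:diag} gives $2\bar\lambda_i+\sum_{j\ne i}\bar\lambda_j=1$ for all $i$. Hence $\bar\lambda_i=1/(n+1)$, and there are $h_1,h_2\in P$ with $\lambda_1(h_1)\neq0$ and $\lambda_2(h_2)\ne0$.

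We claim that $\lambda_i(h\gamma)=\lambda_i(h)$ for $\gamma\in K_j$ and $j\ne i$. Let $x\in\Gamma$ be a power of a push of $p_i$ along a nonseparating simple loop in $\Sigma$. If $\gamma\in K_j(\Sigma)$, then $\gamma x\gamma^{-1}$ lies in $K_i(\Sigma)$ and is homologous to $x$. The remaining generator of $K_j$ can be chosen disjoint from the loop, so that it commutes with $x$. This proves the claim.

As $P=K_1\cdots K_n$, there is an element $h\in h_1K_2\cdots K_n\cap h_2K_1$. It satisfies $\lambda_1(h)\lambda_2(h)\ne0$. Replace $\sigma$ by $\gamma\mapsto\hat h^{-1}\sigma(h\gamma h^{-1})\hat h$, where $\hat h\in\Aut(G_S)$ represents $h$.

\smallskip
\emph{Step 5. Lifts of twists.}

Put $N=[\PMCG(S):\Gamma]$. Let $a\subset\Sigma$ be a nonseparating simple curve avoiding the marked points, and put $\alpha_a=\sigma(T_a^N)$. Cutting along $a$ presents $G_S$ as the fundamental group of a surface complex, with tree $T(a)$, for which $T_a^N$ is generic. We claim that $\alpha_a$ is elliptic in $T(a)$, and that it acts on the stabilizer of each fixed surface vertex as conjugation by a peripheral element of that stabilizer.

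Choose $\varphi\in\Gamma$ supported on $S\setminus a$ and pseudo-Anosov there. Then $\sigma(\varphi)$ commutes with $\alpha_a$. If $\alpha_a$ were hyperbolic, some $\sigma(\varphi)^i\alpha_a^j$ with $i\ne0$ would fix its axis pointwise. Its square would fix two peripheral subgroups of a vertex group pointwise, contrary to Lemma~\ref{lem:pA}. So $\alpha_a$ is elliptic.

By Lemma~\ref{lem:bounded}, $\alpha_a$ and $\sigma(\varphi)$ fix a common surface vertex. There the conjugating element is fixed by $\sigma(\varphi)$, hence peripheral. At any other fixed surface vertex, $\alpha_a$ fixes an incident edge, so the conjugating element lies in the group of that edge. This proves the claim.

Call $a$ \emph{plain} if $\alpha_a$ is the identity on the stabilizer of some surface vertex of $T(a)$.

\smallskip
\emph{Step 6. The contradiction.}

Let $a_0,a_1,a_2$ be disjoint nonseparating curves in $\Sigma$ such that, for $i=1,2$, the curves $a_{i-1}$ and $a_i$ bound an annulus $R_i$ whose only marked point is $p_i$. We show that $a_0$ is plain and $a_1$ is not. This is a contradiction, since every nonseparating curve of $\Sigma$, including $a_0$, is the middle curve of such a triple.

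Let $T$ be the tree obtained by cutting along all three curves. By Step 5 the commuting automorphisms $\alpha_j=\alpha_{a_j}$ are elliptic in $T$, so they have a common fixed surface vertex. Let $v$ be any such vertex. Write $\alpha_j=\ad_{g_j}\tau_j$, where $\tau_j$ is the action of $T_{a_j}^N$ with base point in the piece $v$.

The elements $g_j$ commute. By Step 5, each nontrivial $g_j$ fixes a unique circle vertex. This vertex is adjacent to $v$ and lies over $a_j$ or over a boundary circle of $S$. In the first case, call $a_j$ \emph{active}. Commuting nontrivial elements $g_j$ fix the same circle vertex. So if one curve is active, the other two elements $g_j$ are trivial.

The class $T_{a_{i-1}}^NT_{a_i}^{-N}$ is a push of $p_i$, and $\lambda_i\ne0$. So $\alpha_{i-1}$ and $\alpha_i$ induce different automorphisms of $\pi$. Now $g_j$ dies in $\pi$ unless $a_j$ is active, and $\tau_{i-1}$ and $\tau_i$ agree on $\pi$ unless $v$ lies over $R_i$. Suppose that $a_1$ is not active. Then both of the following hold:
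\begin{itemize}
\item $v$ lies over $R_1$, or $a_0$ is active;
\item $v$ lies over $R_2$, or $a_2$ is active.
\end{itemize}
This is impossible, because $a_2$ does not border $R_1$, $a_0$ does not border $R_2$, and at most one curve is active.

Hence $a_1$ is active and $g_0=g_2=1$. In particular $a_0$ is plain. All three $\alpha_j$ fix the circle vertex $z$ fixed by $g_1$, so they fix both its neighbors. By the above, $a_1$ is active at both, so $\alpha_1$ acts on both vertex groups as conjugation by nontrivial elements of the stabilizer of $z$. The fixed set of $\alpha_1$ in $T(a_1)$ is thus the star of $z$, and $a_1$ is not plain.
\end{proof}

\subsection{Several surfaces}
For each circle $z$ of a surface complex $X$, choose a nontrivial power of $r_z$ lying in the groups of all adjacent boundary components. Let $t_z\in M(X)$ twist each of these components by that power. Then $t_z$ is trivial in $\Out(\pi_1X)$.

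\begin{prop}\label{prop:complex}
If all surfaces of $X$ are basic, then no virtual lift of $M(X)\to\Out(\pi_1X)$ kills a nonzero power of every $t_z$.
\end{prop}

\begin{proof}
The abelianization of $\MCG(S,\partial S)$ is finite if $S$ is orientable of genus at least $2$ \cite{Kor}, or non-orientable of genus at least $3$ \cite{Stu}. So Lemma~\ref{lem:transfer} applies to all products of boundary twists in $M(X)$.

Let $\sigma\colon M'\to\Aut(\pi_1X)$ be such a lift, and let $\delta\in M'$ be a generic product of boundary twists. If $\sigma(\delta)$ were hyperbolic in $T(X)$, translation along its axis would give a homomorphism $M'\to\ZZ$ which is nonzero on $\delta$. So $\sigma(\delta)$ is elliptic, and $\sigma(M')$ fixes a vertex by Lemma~\ref{lem:bounded}.

Suppose it fixes a circle vertex $z$. Let $\kappa$ be the action of $M(X)$ with base point on that circle. Then $\sigma(m)=\ad_{h(m)}\kappa(m)$ for a homomorphism $h\colon M'\to\langle r_z\rangle$. Since $\kappa(t_z)$ is conjugation by a nontrivial power of $r_z$, the map $h$ is nontrivial on a power of $t_z$. This contradicts Lemma~\ref{lem:transfer}.

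So $\sigma(M')$ fixes a surface vertex $v$ and no circle vertex. A product of boundary twists in $M'$ acts on $G_{S_v}$ as conjugation by an element $g$ fixed by $\sigma(M')$. By Lemma~\ref{lem:pA}, $g$ is peripheral. It must be trivial, as otherwise $\sigma(M')$ would fix the circle vertex fixed by $g$. Restricting to the factor $\MCG(S_v,\partial S_v)$ now gives a virtual lift of $\PMCG(S_v)\to\Out(G_{S_v})$. This contradicts Proposition~\ref{prop:surface}.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{One-ended hyperbolic groups}
The next lemma takes the place of residual finiteness of $G$.

\begin{lemma}\label{lem:rf}
Let $v$ be a JSJ vertex of a one-ended hyperbolic group $G$. Let $L_v<\Aut(G)$ be the pointwise stabilizer of $G_v$ if $v$ is rigid, and the setwise stabilizer otherwise. Then $L_v$ is residually finite.
\end{lemma}

\begin{proof}
If there is only one vertex, then $L_v$ is trivial or $G$ is residually finite. Assume there are edges.

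Let $w$ be a rigid vertex with incident edges $e_1,\dots,e_r$. Its finite center $Z$ lies in every $G_{e_i}$. Replace $G_w$ by
\[(Z\times F)*_ZG_{e_1}*_Z\dots*_ZG_{e_r},\]
where $F$ is a finitely generated free group mapping onto $G_w$. Doing so at every rigid vertex gives a group $G'$ mapping onto $G$. It is an acylindrical graph of virtually free groups with two-ended edge groups, hence hyperbolic \cite{BF}. Hyperbolic groups with a quasiconvex virtual hierarchy are virtually special \cite{Wise,AGM}, so $G'$ is residually finite. Hence so is $\Aut(G')$.

Let $\mathcal A$ be the group of automorphisms of the path groupoid of $G$ which preserve each vertex group, are the identity on the rigid ones, and multiply each edge by elements of the non-rigid vertex groups at its ends. The same formulas define an action of $\mathcal A$ on the path groupoid of $G'$.

With base vertex $v$, the image of $\mathcal A$ has finite index in $L_v$. Indeed, take an element of $L_v$ which acts trivially on the quotient graph and has trivial image in $\Out(G_w)$ for each rigid $w$. It comes from a groupoid automorphism which is the identity on the rigid vertex groups. The multiplier of an edge at a rigid end then normalizes the edge group. It therefore lies in the edge group, and can be moved to the other end.

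Finally, suppose $a\in\mathcal A$ acts trivially on $G$. Then $a$ is conjugation by a family of elements $h_w\in G_w$, with $h_v=1$ and with $h_w$ central for rigid $w$. This family makes sense in $G'$ and describes $a$ there too, so $a$ acts trivially on $G'$. The converse holds because $G'$ maps onto $G$. Thus the image of $\mathcal A$ in $L_v$ embeds in $\Aut(G')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
\emph{Sufficiency.} By Lemma~\ref{lem:rf}, it is enough to almost lift $\Out(G)$ to a subgroup of some $L_v$. In cases (1) and (2), $G_v$ has finite center and $\Aut_{G_v}(G)$ has finite image in $\Out(G_v)$. The pointwise stabilizer of $G_v$ will then do. In case (3), the preimage of a rotation group is a finite subgroup of $G_v$ with finite normalizer in $G_v$. Apply Lemma~\ref{lem:pull} first to this subgroup of $G_v$, and then to $G_v<G$.

Assume from now on that there is no vertex of kind (1), (2) or (3). Then no boundary subgroup of an orbifold is dihedral. So each orbifold is a surface $S$ in which every boundary circle is either a true boundary component or a mirror.

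The subgroup $\pi_1S$ of the orbifold group is self-normalizing. Automorphisms preserving the boundary subgroups are induced by homeomorphisms, and so preserve its conjugacy class. Let $H<G_v$ be its preimage, and let $K$ be the kernel of $H\to\pi_1S$. If $S$ is small, we conclude by Proposition~\ref{prop:small} and Lemma~\ref{lem:pull}.

\emph{Necessity.} Suppose that, in addition, no surface is small. Refine the decomposition as follows.
\begin{itemize}
\item Cut off a collar of each mirror.
\item Cut off $g-3$ M\"obius bands from each non-orientable surface of genus $g$.
\item Cut a closed orientable surface along a nonseparating annulus.
\end{itemize}
We obtain a bipartite graph of groups. Its vertex groups are groups $K_v\rtimes\pi_1S_v$, with $K_v$ finite and $S_v$ basic, and two-ended groups $G_z$ with infinite center. Hence $G^\flat=\pi_1X$ for a surface complex $X$ with basic surfaces.

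Let $\Pi_v$ be the fundamental groupoid of $S_v$, with one base point on each boundary component. Extend the action on $K_v$ to a functor $\Pi_v\to\Aut(K_v)$. There are only finitely many such functors, so a finite index subgroup $M_0<M(X)$ preserves the chosen ones. It acts on each groupoid $K_v\rtimes\Pi_v$, fixing the edge groups pointwise. This gives a homomorphism $M_0\to\Out(G)$ which induces the natural map to $\Out(\pi_1X)$.

A nonzero power of $t_z$ twists all edges at $z$ by the same central element of $G_z$, so it is trivial in $\Out(G)$. Compose $M_0\to\Out(G)$ with a virtual section for $G$ and with $\Aut(G)\to\Aut(G^\flat)$. The result would contradict Proposition~\ref{prop:complex}. So $G$ does not have \VS.
\end{proof}

\subsection{Hyperbolic groups with infinitely many ends}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
For $G$ and for its factors, \VS{} holds as soon as the outer automorphism group almost lifts. If a factor $A$ has finite center and property \VS, then Lemma~\ref{lem:pull} with $H=A$ and $K=1$ shows that $G$ has \VS. Assume from now on that there is no such factor. Then each group $Z_i=\Centr_{A_i}(C_i)$ is infinite, by Lemma~\ref{lem:pull} applied to $C_i<A_i$.

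In particular the groups $W_i$ in \eqref{eq:weyl} are nontrivial, and $\Aut_C(G)$ permutes their conjugacy classes. Also $p+k\ge2$, since the splitting is nontrivial and $G$ is non-elementary. If $k\le1$ or $p+k\le3$, then $G$ has \VS{} by Proposition~\ref{prop:free} and Lemma~\ref{lem:pull}, with $H=K=C$.

It remains to suppose that $k\ge2$ and $p+k\ge4$, and to derive a contradiction from a section $\sigma$ over a finite index subgroup $\Gamma<\Out(G)$. Let $T$ be the tree and $\mathcal G$ the path groupoid of the star decomposition.

\smallskip
\emph{Step 1. Some automorphisms.}

Choose elements $c_i\in Z_i$ of infinite order. Let $\Pi$ be the free groupoid on $k$ loops at a point $o$, edges $e_i$ from $o$ to distinct points $o_i$, and a loop $c_i$ at each $o_i$. Its group at $o$ is $F=F_k*\langle c_1\rangle*\dots*\langle c_p\rangle$, where we also write $c_i$ for $e_ic_ie_i^{-1}$. Let $M$ be the group of automorphisms of $\Pi$ fixing the objects and the loop at each $o_i$.

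A finite index subgroup $M_0<M$ preserves the natural functor $\Pi\to\Aut(C)$. It therefore acts on $\mathcal G$, fixing $C$ and the factors pointwise. Let $\kappa_V$ and $\kappa_A$ be the resulting actions on $G$, based at $V$ and at a factor $A$. Let $M'<M_0$ be the preimage of $\Gamma$. We regard $\sigma$ also as defined on $M'$.

The twists $t_i\colon e_i\mapsto e_ic_i$ are central in $M$. We check that they lie in $[M,M]$. For $w\in F$, let $a_w\in M$ be conjugation by $w$ at the object $o$. Then $a_{c_i}$ is the product of $t_i$, the maps $e_j\mapsto c_ie_j$ for $j\ne i$, and the maps $x\mapsto c_ixc_i^{-1}$ for $x$ in the basis of $F_k$. The element $a_{c_i}$, and each of these factors other than $t_i$, is a commutator of $y\mapsto yc_i$ with the analogous map defined using $y$ in place of $c_i$. Here $y$ is a basis element of $F_k$, different from $x$ in the last case. So $t_i\in[M,M]$. Put $B=\langle t_1,\dots,t_p\rangle\cap M'$.

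Let $\Theta<\Gamma$ be the image of the subgroup of $M'$ preserving the subgroupoid generated by $F_k$ and the $e_i$. It preserves $T$ and does not depend on the $c_i$. We record the following fact.
\begin{quote}
$(*)$ The group $\sigma([\Theta,\Theta])$ does not fix two edges at a vertex of type $V$.
\end{quote}
Indeed, the edges at the base vertex are the $we_i$ with $w\in F_k$. Suppose that a representative of $e_i\mapsto he_i$ fixes two edges $we_i$ and $w'e_j$. If $j\ne i$ then $h=1$, and if $j=i$ then $h$ commutes with $w^{-1}w'$. But within $[\Theta,\Theta]$ the element $h$ ranges over a non-cyclic subgroup of $F_k$.

The group $\sigma(\Theta)$ centralizes $\sigma(B)$. If an element of $\sigma(B)$ were hyperbolic in $T$, then $\sigma([\Theta,\Theta])$ would fix its axis pointwise, contrary to $(*)$. So the finitely generated abelian group $\sigma(B)$ fixes a vertex. Let $E<G$ be the subgroup of elements with finite $\sigma(B)$-orbit. It is invariant under $\sigma(M')$.

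\smallskip
\emph{Step 2. We have $p\ge1$, and no finite index subgroup of $\sigma(B)$ fixes an edge.}

Suppose otherwise. If $p\ge1$, conjugate $\sigma$ so that the fixed edge is adjacent to the base vertex $V$. The group $\kappa_V(B)$ fixes $V$ pointwise and fixes all adjacent edges. So, on a finite index subgroup of $B$, the maps $\sigma$ and $\kappa_V$ differ by a homomorphism to the finite group $\ad(C)$. In either case, $\sigma=\kappa_V$ on a finite index subgroup $B_0<B$.

Let $E_i<A_i$ consist of the elements commuting with some nonzero power of $c_i$. It is two-ended with infinite center. We claim that
\[E=V*_CE_1*_C\dots*_CE_p .\]
The right side embeds in $G$ by normal forms, and is contained in $E$. Conversely, let $g\in E$. A finite index subgroup of $\kappa_V(B)$ fixes the segment from the base vertex to its $g$-translate. If this segment is nontrivial, it begins with $we_iae_j^{-1}$ for some $w\in V$ and $a\in A_i$. Then $c_i^{n_i}ac_j^{-n_j}\in aC_j$ for all $(n_1,\dots,n_p)$ in a finite index subgroup of $\ZZ^p$. This forces $i=j$ and $a\in E_i$. The claim follows by induction on the length of the segment.

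Thus $E^\flat$ is a group $\bar F$ as in Proposition~\ref{prop:roots}. For $m\in M'$ write $\sigma(m)=\ad_h\kappa_V(m)$. Then $\ad_h$ commutes with $\kappa_V(B_0)$. Since $\Centr(G)$ is finite, $h\in E$. So $\sigma$ induces a virtual lift of $M\to\Out(\bar F)$.

The image of $M$ in $\Out(\bar F)$ is that of the group $O$ in Proposition~\ref{prop:roots}. The kernel is the copy of $F\times\ZZ^p$ generated by the $a_w$ and the $t_i$. Our lift kills $B_0$. It also kills each $a_w\in M_0$, because $a_w$ is trivial in $\Out(G)$. So on the kernel it has finite image in $\Inn(\bar F)$, hence trivial image. This contradicts Proposition~\ref{prop:roots}.

\smallskip
\emph{Step 3. An invariant factor.}

By Step 2, $\sigma(B)$ and each of its finite index subgroups fix exactly one vertex $v$. Hence $E<G_v$. On the infinite hyperbolic group $G_v$, the abelian group $\sigma(B)$ acts by inner automorphisms, hence through a virtually cyclic group. So $E$ is infinite and contains an element of infinite order.

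The vertex $v$ is not of type $V$. Indeed, an element of infinite order in $V$ is made hyperbolic in $T$ by $x\mapsto xc_1^N$, where $x$ is a letter of its cyclically reduced image in $F_k$. This would contradict the invariance of $E$. So, after conjugating $\sigma$, the group $G_v=A$ is one of the factors in the star decomposition.

The group $\sigma(\Theta)$ fixes $v$, and by $(*)$ it fixes no other factor vertex. Therefore \emph{$v$ does not depend on the choice of the $c_i$}.

For $m\in M'$, the group $\sigma(m)(A)$ is a conjugate of $A$ containing the infinite group $E$, so it equals $A$. Since $\kappa_A(m)$ fixes $A$ pointwise, we get
\[\sigma(m)=\ad_{h(m)}\kappa_A(m)\]
for a homomorphism $h\colon M'\to A/\Centr(G)$. If $h(B)$ contained an element of infinite order, then $h(M')$ would lie in its centralizer, which is virtually cyclic. This is excluded by Lemma~\ref{lem:transfer}. Thus \emph{$h(B)$ is finite, for every choice of the $c_i$}.

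\smallskip
\emph{Step 4. The factor $A$ has finite center and property \VS.}

Suppose that $\zeta\in\Centr(A)$ has infinite order. Take $c_i=\zeta$ for all edges ending at $A$, and let $t$ be the product of the corresponding $t_i$. Then $\kappa_A(t)=\ad_\zeta^{\pm1}$. So $t$ is trivial in $\Out(G)$, and $\sigma(t)=1$. Hence $h(t)$ has infinite order, contrary to Step 3. Therefore $\Centr(A)$ is finite.

Consider the automorphisms of $\mathcal G$ which preserve $A$, multiply the edges ending at $A$ on the right by elements of $A$, and fix all other vertex groups and edges. Let $D$ be the intersection of their image in $\Out(G)$ with $\Gamma$. As $A$ has finitely many conjugacy classes of finite subgroups, the image of $D\to\Out(A)$ has finite index. The kernel consists of twists $e_i\mapsto e_iz_i$ with $z_i\in Z_i$.

The group $D$ commutes with $\Theta$, so $\sigma(D)$ fixes $v$. Let $L<\Aut(A)$ be its restriction to $A$. Since the $c_i$ were arbitrary, Step 3 shows that the twist by any element of $Z_i$ has a power acting trivially on $A$. Torsion subgroups of the hyperbolic group $\Inn(A)$ are finite. So each $Z_i$ has a finite index subgroup acting trivially, and $L\cap\Inn(A)$ is finite. Thus $\Out(A)$ almost lifts and $A$ has \VS. This contradicts our assumption on the factors.
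\end{proof}

\subsection{Finite subgroups with infinite centralizer}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
For (1), apply Lemma~\ref{lem:pull} with $K=H$, and use the residual finiteness of $\Aut(G)$. For (2), the group $W$ is centerless, and a finite index subgroup of $\Out(W)$ preserves the conjugacy class of each $W_i$. So Proposition~\ref{prop:free} applies.

For (3), if $W$ does not have \VS, take $G=W$ and $H=1$. If $W$ has infinite center, take $G=(H\times W)*F_3$ with $H=\ZZ/2\ZZ$. This group is hyperbolic and residually finite, and $\Norm_G(H)/H\cong W$. It has type $(1,3)$, and its factor $H\times W$ has infinite center. By Theorem~\ref{thm:many} it does not have \VS.
\end{proof}

\begin{thebibliography}{AGM16}

\bibitem[AGM16]{AGM} I.~Agol, D.~Groves and J.~F.~Manning, \emph{An alternate proof of Wise's malnormal special quotient theorem}, Forum Math. Pi \textbf{4} (2016), e1.

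\bibitem[Bau63]{Bau} G.~Baumslag, \emph{Automorphism groups of residually finite groups}, J. London Math. Soc. \textbf{38} (1963), 117--118.

\bibitem[BF92]{BF} M.~Bestvina and M.~Feighn, \emph{A combination theorem for negatively curved groups}, J. Differential Geom. \textbf{35} (1992), 85--101.

\bibitem[Bow98]{Bow} B.~H.~Bowditch, \emph{Cut points and canonical splittings of hyperbolic groups}, Acta Math. \textbf{180} (1998), 145--186.

\bibitem[Bri10]{Bri} M.~R.~Bridson, \emph{Semisimple actions of mapping class groups on CAT(0) spaces}, in: Geometry of Riemann surfaces, London Math. Soc. Lecture Note Ser. 368, 2010, 1--14.

\bibitem[Car13]{Car} M.~Carette, \emph{Virtually splitting the map from $\Aut(G)$ to $\Out(G)$}, arXiv:1301.4446.

\bibitem[Che17]{Chen} L.~Chen, \emph{Section problems for configuration spaces of surfaces}, arXiv:1708.07921.

\bibitem[CS18]{CS} L.~Chen and N.~Salter, \emph{The Birman exact sequence does not virtually split}, arXiv:1804.11235.

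\bibitem[CV86]{CV} M.~Culler and K.~Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. \textbf{84} (1986), 91--119.

\bibitem[Dun85]{Dun} M.~J.~Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. \textbf{81} (1985), 449--457.

\bibitem[GG09]{GG} D.~L.~Gon\c{c}alves and J.~Guaschi, \emph{Braid groups of non-orientable surfaces and the Fadell--Neuwirth short exact sequence}, arXiv:0904.3962.

\bibitem[GL07]{GL} V.~Guirardel and G.~Levitt, \emph{Deformation spaces of trees}, Groups Geom. Dyn. \textbf{1} (2007), 135--181.

\bibitem[HM26]{HM} E.~Had\v{z}iosmanovi\'c and G.~Mangioni, \emph{Outer automorphism groups of hyperbolic groups, bounded extensions, and hierarchical hyperbolicity}, arXiv:2605.23829.

\bibitem[Hai11]{Hain} R.~Hain, \emph{Rational points of universal curves}, J. Amer. Math. Soc. \textbf{24} (2011), 709--769.

\bibitem[Kor02]{Kor} M.~Korkmaz, \emph{Low-dimensional homology groups of mapping class groups: a survey}, Turkish J. Math. \textbf{26} (2002), 101--114.

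\bibitem[Lev05]{Lev} G.~Levitt, \emph{Automorphisms of hyperbolic groups and graphs of groups}, Geom. Dedicata \textbf{114} (2005), 49--70.

\bibitem[MZ08]{MZ} G.~Mikhalkin and I.~Zharkov, \emph{Tropical curves, their Jacobians and theta functions}, in: Curves and abelian varieties, Contemp. Math. 465, 2008, 203--230.

\bibitem[Stu10]{Stu} M.~Stukow, \emph{Generating mapping class groups of nonorientable surfaces with boundary}, Adv. Geom. \textbf{10} (2010), 249--273.

\bibitem[Wis21]{Wise} D.~T.~Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton University Press, 2021.

\end{thebibliography}

\end{document}
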